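\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Flt}{\operatorname{Flt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Local maximizers for lattice width in all large dimensions]
{Local maximizers for lattice width of hollow bodies in all large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

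\begin{document}

\begin{abstract}
Averkov, Codenotti, Macchia and Santos proved that a certain tetrahedron of
width $2+\sqrt2$ is a strict local maximizer for lattice width among hollow
convex $3$-bodies. We extend their theorem to all but finitely many dimensions.
For $2\le d\le7$ and for every sufficiently large $d$, an explicit convex
program determines a hollow $d$-simplex that is a strict local maximizer among
all hollow convex $d$-bodies, and the width decays at least quadratically with
the Hausdorff distance to it. For $d=3$ it is the tetrahedron above. Local
maximizers had previously been determined only for $d\le5$.

The same program improves the known lower bound for the flatness constant in
every dimension $d\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an affine lattice of full rank in a $d$-dimensional real
vector space. A convex body $K$ is \emph{hollow} if it has no point of $\Lambda$
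in its interior. For a linear functional $f$ we put
$\width(K,f):=\max_Kf-\min_Kf$. The \emph{(lattice) width} $\width(K)$ is the
least of these numbers as $f$ ranges over the non-zero functionals that are
integral on $\Lambda-\Lambda$. The \emph{flatness constant} $\Flt(d)$ is the
supremum of the widths of hollow convex $d$-bodies.

Hurkens \cite{Hurkens} proved that $\Flt(2)=1+2/\sqrt3$. Codenotti and Santos
\cite{CodSan} found a hollow tetrahedron of width $2+\sqrt2$, and Averkov,
Codenotti, Macchia and Santos \cite[Theorem~1.2 and Corollary~1.3]{ACMS} showed
that it is a strict local maximizer for width among hollow bodies. Recently Liu
\cite{Liu} has proved that $\Flt(3)=2+\sqrt2$. In general dimension one has
\[
\big(\sqrt{2d+2}-1\big)^2<\Flt(d)\le\frac{2d}{(d+1)^{1/d}}\qquad(d\ge2).
\]
The upper bound is due to Wang and Xue \cite{WangXue}, and the lower bound comes
from a family of simplices of Mayrhofer, Schade and Weltge \cite{MSW}. The latter
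authors also found local maximizers in dimensions four and five, which they
verified with the computer algebra method of \cite{ACMS}. They observed that
their approach breaks down for $d\ge6$, and posed the problem of determining
local maximizers in those dimensions \cite[Problem~2]{MSW}.

We solve this problem for $d=6$, for $d=7$ and for all large $d$. Put $n:=d+1$
and index the coordinates of $\R^n$ by $0,\dots,n-1$, read modulo $n$. For
$f\in\R^n$ we write $f(z):=\sum_{k=0}^{n-1}f_kz^k$, and $\omega$ always denotes
an $n$-th root of unity. Call $Q\in\R^n$ \emph{admissible} if
\[
Q(1)=1,\qquad |Q(\omega)|\le1\ \text{ for all }\omega,\qquad
Q_k\ge0\ \text{ for all }k\ne0.
\]
With $\ell:=(0,n-1,n-2,\dots,1)$, consider the convex program
\begin{equation}\label{eq:program}
w_d:=\max\{\ip Q\ell: Q\text{ is admissible}\}.
\end{equation}
Let $H:=\{x\in\R^n:\sum_ix_i=0\}$ and let $\Pi$ be the orthogonal projection onto
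$H$. Our lattice and our bodies are
\begin{align*}
\Lambda&:=\Pi\big(\{x\in\Z^n:x_i\equiv i \bmod n\ \text{ for all }i\}\big),\\
\Delta(Q)&:=\Big\{x\in H:\sum_{k\ne0}Q_k(x_i-x_{i+k})\le\ip Q\ell\
\text{ for all }i\Big\}.
\end{align*}
We denote the Hausdorff distance by $\dist$.

\begin{theorem}\label{thm:main}
There is a $d_0$ such that the following holds if $2\le d\le7$ or $d\ge d_0$. The
program \eqref{eq:program} has a unique solution $Q$, and $\Delta_d:=\Delta(Q)$
is a hollow $d$-simplex of width $w_d$. It is a strict local maximizer for width
among hollow convex $d$-bodies. More precisely, there is a $c=c(d)>0$ such that
every hollow convex body $K$ close enough to $\Delta_d$ satisfies
\[
\width(K)\le w_d-c\,\dist(K,\Delta_d)^2.
\]
\end{theorem}

The simplex $\Delta_3$ is the tetrahedron of Codenotti and Santos
(Remark~\ref{rem:three}). Thus Theorem~\ref{thm:main} contains the main result of
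\cite{ACMS}, and our proof of that case needs no computer. The widths are as
follows.

\begin{theorem}\label{thm:values}
\begin{enumerate}
\item[(a)] We have $w_6=7.601\ldots$, $w_7=9.083\ldots$, and
\[
w_d=\frac d2+\frac12\sum_{j=1}^d\frac1{\sin(j\pi/(d+1))}
\qquad\text{for }2\le d\le5.
\]
\item[(b)] For every $d\ge6$ we have $\Flt(d)\ge w_d$, and $w_d$ is strictly
larger than the width of the $d$-simplex of \cite[Section~2]{MSW}.
\item[(c)] As $d\to\infty$,
$w_d=\big(\sqrt{2d+2}-1\big)^2+O\big(\sqrt d\,e^{-\sqrt{d/2}}\big)$.
\end{enumerate}
\end{theorem}

The formula in (a) yields the four values $1+2/\sqrt3$, $2+\sqrt2$,
$2+2\sqrt{1+2/\sqrt5}$ and $5+2/\sqrt3$ of \cite{Hurkens,CodSan,MSW}. By (c), the
gain in (b) is very small when $d$ is large.

Simplices with cyclic symmetry appear in \cite{DKNS,MSW}, and the hollowness of
$\Delta(Q)$ is the criterion of \cite{MSW} in other coordinates. In these
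coordinates the facet normals form the Laplacian of a directed graph; Laplacian
lattices have been studied with respect to a simplex by Amini and Manjunath
\cite{AmiMan}. The idea of adding up directional widths with multipliers that
vary with the perturbation comes from \cite{ACMS}.

In Section~\ref{sec:setting} we state three conditions on the dual solution of
\eqref{eq:program}, and in Section~\ref{sec:local} we show that they imply local
maximality. An exact matrix identity takes the place of the Hessian computation
of \cite{ACMS}. The conditions are verified for $d\le7$ in Section~\ref{sec:low}
and for large $d$ in Section~\ref{sec:high}. We have not computed $d_0$, and the
dimensions $8\le d<d_0$ remain open.

\section{Setting the problem}\label{sec:setting}

Throughout, $n\ge3$. For $f\in\R^n$ let $C_f:=(f_{j-i})_{i,j}$ be the associated
circulant matrix. These matrices have common eigenvectors $(\omega^j)_j$, with
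eigenvalues $f(\omega)$. We use freely that
\[
f_k=\frac1n\sum_\omega f(\omega)\omega^{-k},\qquad
\ip fg=\frac1n\sum_\omega f(\omega)\overline{g(\omega)}.
\]
The lattice functionals for $\Lambda$ are the maps $x\mapsto\ip zx/n$ with
$z\in\Z^n\cap H$. Among them are
\[
f_{ab}(x):=(x_b-x_a)/n,\qquad a\ne b.
\]
For admissible $Q$ put $w:=\ip Q\ell$ and $L:=I-C_Q$, so that
$\Delta(Q)=\{x\in H:Lx\le w\one\}$. The cyclic shift $(\sigma x)_j:=x_{j-1}$
preserves both $\Lambda$ and $\Delta(Q)$.

Suppose that $Q_1>0$. Then $w>0$, and $\re Q(\omega)<1$ for $\omega\ne1$, so $L$
is invertible on $H$. Hence $\Delta(Q)$ is a $d$-simplex with the origin in its
interior. Its vertices $v_a$ and its barycentric coordinates $\beta_a$ are given by
\[
Lv_a=w\one-nw\,e_a,\qquad nw\,\beta_a(x)=w-(Lx)_a.
\]
We denote by $F_a$ the facet opposite $v_a$; thus $F_a=\sigma^aF_0$.

\begin{lemma}\label{lem:width}
Let $Q$ be admissible with $Q_1>0$. Then $\Delta(Q)$ is hollow and has width at
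least $w$. If moreover $Q_2>0$ and $|Q(\omega)|=1$ for all $\omega$, then the
width equals $w$ and is attained by every $f_{ab}$, and $v_a$ is the only point
of $\Delta(Q)$ that maximizes $f_{ab}$.
\end{lemma}

\begin{proof}
Let $x\in\Z^n$ satisfy $x_j\equiv j\bmod n$ for all $j$, and let $x_i$ be its
largest coordinate. Then $x_i-x_{i+k}$ is non-negative and congruent to $-k$, so
it is at least $\ell_k$. Thus $(L\Pi x)_i=(Lx)_i\ge w$, which proves hollowness.

Let $0\ne z\in\Z^n\cap H$ and write $z=L^Ty$ with $y\in H$. Then
$\ip z{v_j}/n=-wy_j$, so the width in this direction is $w(\max y-\min y)$. From
$\|y-z\|=\|C_Q^Ty\|\le\|y\|$ we get
\[
\sum_j|z_j|\le\|z\|^2\le2\ip yz\le(\max y-\min y)\sum_j|z_j|.
\]
So the width is at least $w$.

Under the additional hypotheses $C_Q$ is orthogonal, and the middle inequality is
an equality. Take $z=e_a-e_b$. Then $y_a-y_b=1$ and $f_{ab}(v_j)=wy_j$. For
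$j\ne a,b$ we have $\sum_{k\ne0}Q_k(y_j-y_{j-k})=0$. Hence, if $y$ is maximal at
such a $j$, it is also maximal at $j-1$ and $j-2$. By such steps we can go from
$j$ to $b$ avoiding $a$, which contradicts $y_b<y_a$. So $y$ is maximal only at
$a$. In the same way it is minimal only at $b$.
\end{proof}

For example, for $0<q<1$ define $B\in\R^n$ by
\begin{equation}\label{eq:B}
B(\omega)=\frac{\omega-q}{1-q\omega}.
\end{equation}
Expanding the geometric series gives $B_k=(1-q^2)q^{k-1}/(1-q^n)$ for $0<k<n$, and
$B_0=-q+(1-q^2)q^{n-1}/(1-q^n)$. So $B$ is admissible, $|B(\omega)|=1$, and
$\Delta(B)$ has width
\begin{equation}\label{eq:Bwidth}
\ip B\ell=(1+q)\Big(\frac n{1-q^n}-\frac1{1-q}\Big).
\end{equation}
For $q=1-\sqrt{2/n}$ this is the simplex of \cite[Section~2]{MSW}, whose
parameter $\delta$ is $1/q$.

We now dualize \eqref{eq:program}. A \emph{certificate} for an admissible $Q$ is a
vector $t=\ell+\nu$ such that, for all $k$ and $\omega$,
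\[
\nu_0=0,\qquad\nu_k\ge0,\qquad\nu_kQ_k=0,\qquad t(\omega)=Q(\omega)\,|t(\omega)|.
\]
Given $t$, we define $M,\lambda\in\R^n$ by
\begin{equation}\label{eq:lambda}
M(\omega):=|t(\omega)|,\qquad\lambda_k:=\tfrac12(t_k+t_{-k})-M_k.
\end{equation}
Both are \emph{symmetric}, that is, $M_k=M_{-k}$ and $\lambda_k=\lambda_{-k}$.

\begin{lemma}\label{lem:dual}
An admissible $Q$ solves \eqref{eq:program} if and only if it has a certificate
$t$. In that case $w_d=M_0$, and $\ip{Q'}t\le w_d$ for every admissible $Q'$. If
no $t(\omega)$ vanishes, then $Q$ is the only solution and $|Q(\omega)|=1$ for all
$\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex set of all $Q'\in\R^n$ with $Q'(1)=1$ and
$|Q'(\omega)|\le1$ for all $\omega$. If $t(1)>0$, Parseval's identity shows that
the maximum of $\ip{Q'}t$ on $\mathcal C$ is $M_0$, and that it is attained
exactly when $t(\omega)=Q'(\omega)|t(\omega)|$ for all $\omega$. So a certificate
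for $Q$ gives
\[
\ip{Q'}\ell\le\ip{Q'}t\le M_0=\ip Qt=\ip Q\ell
\]
for all admissible $Q'$. This proves everything except the existence of a
certificate for a solution $Q$. The constraints $Q_k\ge0$ hold strictly at
$\one/n\in\mathcal C$. By Slater's condition there are multipliers $\nu_k\ge0$,
$k\ne0$, with $\nu_kQ_k=0$ such that $Q$ maximizes $\ip\cdot{\ell+\nu}$ on
$\mathcal C$. Then $\ell+\nu$ is a certificate.
\end{proof}

When some $Q_k$ vanish, a facet may contain many lattice points. For
$J\subset\{1,\dots,n-1\}$, with indicator vector $\one_J$, put
$P_J:=-\Pi(\ell+n\one_J)\in\Lambda$.

\begin{lemma}\label{lem:points}
Let $Q$ be admissible with $Q_1>0$, and suppose that $Q_j=0$ for all $j\in J$. For
$a\in\{1,\dots,n-1\}\setminus J$ we have
\begin{equation}\label{eq:bary}
w\,\beta_a(P_J)=\sum_{a<j\le n,\ j\notin J}Q_{j-a}\ -\sum_{j<a,\ j\in J}Q_{n+j-a}.
\end{equation}
If these numbers are all positive, then $P_J$ is in the relative interior of $F_0$.
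\end{lemma}

\begin{proof}
We have
$nw\,\beta_a(P_J)=\sum_{k=1}^{n-1}Q_k(\ell_k+\ell_a-\ell_{a+k})+n(L\one_J)_a$.
Both terms vanish for $a=0$. For $0<a<n$ the parenthesis equals $n$ if $a+k\le n$
and $0$ otherwise. For $a\notin J$ this gives \eqref{eq:bary}. For $a\in J$ we have
$(L\one_J)_a\ge0$, so $w\,\beta_a(P_J)\ge Q_1>0$.
\end{proof}

We derive Theorem~\ref{thm:main} from the following criterion, which is valid in
every dimension.

\begin{theorem}\label{thm:criterion}
Let $d\ge2$, and let $Q$ be admissible with a certificate $t$. Suppose that
\begin{enumerate}
\item[(i)] $Q_1,Q_2>0$ and $t(\omega)\ne0$ for all $\omega$;
\item[(ii)] $\lambda_k>0$ for all $k\ne0$;
\item[(iii)] $-\Pi t$ is a convex combination of lattice points from the relative
interior of $F_0$.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:main} hold in dimension $d$.
\end{theorem}

\section{A proof of local maximality}\label{sec:local}

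Assume (i)--(iii). By Lemmas~\ref{lem:width} and~\ref{lem:dual}, $Q$ is the only
solution of \eqref{eq:program}, and $\Delta:=\Delta(Q)$ is a hollow simplex of
width $w=w_d=M_0$. It remains to prove the inequality in Theorem~\ref{thm:main}. In
this section $c$ denotes a positive constant that may change from line to line,
and all constants depend only on $\Delta$ and $t$.

By (iii), the point $p_i:=-\Pi\sigma^it$ lies in the relative interior of $F_i$.
It need not be a lattice point. We first treat simplices that avoid these points.

\begin{proposition}\label{prop:simplex}
Let $S=\conv(s_0,\dots,s_d)$ with each $s_a$ close enough to $v_a$, and suppose
that no $p_i$ is interior to $S$. Then there are weights $\mu_{ab}\in[c,1/c]$ with
\[
\sum_{a<b}\mu_{ab}\big(w-f_{ab}(s_a-s_b)\big)\ge c\sum_a\|s_a-v_a\|^2.
\]
\end{proposition}

\begin{proof}
Write the barycentric coordinates of $S$ as $(w'_i-(Xx)_i)/(nw)$, where $X$ is an
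$n\times n$ matrix with rows in $H$. Since they add up to $1$, the columns of $X$
also lie in $H$, and $\sum_iw'_i=nw$. The pair $(X,w')$ is close to $(L,w\one)$,
and the vertices are smooth functions of it. The point $p_i$ strictly satisfies
all facet inequalities of $S$ other than the $i$-th, so
\[
\eta_i:=(Xp_i)_i-w'_i\ge0.
\]
The $i$-th row of $C_t$ is $\sigma^it$, and therefore
\begin{equation}\label{eq:trace}
-\tr(X^TC_t)=\sum_i(Xp_i)_i=nw+\sum_i\eta_i.
\end{equation}

The matrix $G:=X^TC_MX$ is symmetric and $G\one=0$. Hence
\[
G=\sum_{a<b}\mu_{ab}(e_a-e_b)(e_a-e_b)^T,\qquad\mu_{ab}:=-G_{ab}.
\]
As $C_Q$ is orthogonal and $C_MC_Q=C_t$, we have
\[
C_ML=C_M-C_t,\qquad L^TC_ML=2C_M-C_t-C_t^T=-2C_\lambda.
\]
So $\mu_{ab}$ is close to $2\lambda_{b-a}$, which is positive by (ii). Also
$\tr(L^TC_ML)=2nw$, because $\lambda_0=-M_0=-w$.

Let $U$ be the inverse of $X$ on $H$, extended by $U\one=0$. From
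$X(s_b-s_a)=nw(e_a-e_b)$ we get
\[
R_{ab}:=f_{ab}(s_a-s_b)/w=(e_a-e_b)^TU(e_a-e_b).
\]
Since $XU=\Pi$ and $X\Pi=X$,
\[
\tr(X^TC_M)=\tr(GU)=\sum_{a<b}\mu_{ab}R_{ab},\qquad\text{while}\qquad
\tr G=2\sum_{a<b}\mu_{ab}.
\]
Substitute these formulas and \eqref{eq:trace} into
\[
\tr\big((X-L)^TC_M(X-L)\big)=\tr G-2\tr(X^TC_M)+2\tr(X^TC_t)+2nw.
\]
The result is the identity
\begin{equation}\label{eq:identity}
\sum_{a<b}\mu_{ab}(1-R_{ab})=\tfrac12\tr\big((X-L)^TC_M(X-L)\big)+\sum_i\eta_i.
\end{equation}
The matrix $C_M$ is positive definite by (i), the $\eta_i$ are small and
non-negative, and $w'_i-w=((X-L)p_i)_i-\eta_i$. So the right-hand side of
\eqref{eq:identity} is at least $c(\|X-L\|^2+\|w'-w\one\|^2)$, and the statement
follows.
\end{proof}

In \cite{ACMS} one passes to arbitrary bodies by enclosing them in hollow
tetrahedra. That argument needs a single lattice point on each facet. We use
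instead a simplex built from the points where the $f_{ab}$ are maximal.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $K$ be hollow and close to $\Delta$. For $a\ne b$ let $x_{ab}\in K$ maximize
$f_{ab}$. It is close to $v_a$ by Lemma~\ref{lem:width}. Put $x_a:=x_{a,a+1}$ and
\[
\delta:=\max_{a\ne b}\|x_{ab}-x_a\|,\qquad\rho:=\max_a\|x_a-v_a\|.
\]
Let $\gamma_0,\dots,\gamma_d$ be the barycentric coordinates with respect to the
points $x_0,\dots,x_d$, and define $s_a\in H$ by
\[
\gamma_i(s_a)=\min_{b\ne a}\gamma_i(x_{ab})\qquad\text{for all }i\ne a.
\]
Then $\|s_a-x_a\|=O(\delta)$. The vector $x_{ab}-s_a$ is a non-negative combination
of the vectors $x_i-x_a$, $i\ne a$, and $f_{ab}(x_i-x_a)\le-c$ by
Lemma~\ref{lem:width}. Thus $f_{ab}(s_a)\ge f_{ab}(x_{ab})+c\|s_a-x_{ab}\|$. Adding
the same inequality for $f_{ba}=-f_{ab}$ gives
\begin{equation}\label{eq:gain}
f_{ab}(s_a-s_b)\ge\width(K)+c\big(\|s_a-x_{ab}\|+\|s_b-x_{ba}\|\big).
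\end{equation}
For at least one pair $a,b$ the last parenthesis is at least $\delta/2$.

Put $s'_a:=(1-C\delta^2)s_a$. We claim that, for a large enough constant $C$, no
$p_i$ is interior to $S':=\conv(s'_0,\dots,s'_d)$. Fix $i$. For each $a\ne i$ choose
among the $x_{ab}$ a point $x'_a$ with $\gamma_i(x'_a)=\gamma_i(s_a)$. These points
and $x_i$ span a simplex that is close to $\Delta$ and contained in $K$, hence
hollow. Its $i$-th barycentric coordinate $\varphi$ is therefore non-positive at
every lattice point in the relative interior of $F_i$. By (iii),
$\varphi(p_i)\le0$. On the other hand, the coefficients of $\varphi-\gamma_i$ are
$O(\delta)$, so for $a\ne i$
\[
\varphi(s_a)=(\varphi-\gamma_i)(s_a)-(\varphi-\gamma_i)(x'_a)=O(\delta^2).
\]
Since $\varphi(0)$ is close to $1/n$ and $\varphi(s_i)$ is close to $1$, a large
$C$ makes $\varphi$ non-negative on $S'$. This proves the claim.

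Apply Proposition~\ref{prop:simplex} to $S'$. Together with \eqref{eq:gain} it gives
\[
w-\width(K)\ge c\sum_a\|s'_a-v_a\|^2+c\,\delta-O(\delta^2).
\]
As $\delta$ is small and $\rho\le\max_a\|s'_a-v_a\|+O(\delta)$, we obtain
$w-\width(K)\ge c\rho^2$.

Finally we show that $\dist(K,\Delta)=O(\rho)$. Every point of $\Delta$ is within
$\rho$ of $K$. For the other direction fix $i$ and a lattice point $p$ in the
relative interior of $F_i$. There is an affine function $\varphi$ with unit
gradient that is non-negative on $K$ and vanishes at $p$. Then
$\varphi(v_a)\ge-\rho$ for all $a$. Since $p$ is a convex combination of the $v_a$,
$a\ne i$, with positive coefficients, $\varphi(v_a)=O(\rho)$ for $a\ne i$. The
normalization of the gradient now forces $\varphi(v_i)\ge c$. From
$\varphi=\sum_a\varphi(v_a)\beta_a$ we conclude that $\beta_i\ge-O(\rho)$ on $K$.
So $K\subset(1+O(\rho))\Delta$.
\end{proof}

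\section{Explicit maximizers up to dimension seven}\label{sec:low}

\subsection{Dimensions two to five}

Take $t=\ell$. We have $\ell(1)=n(n-1)/2$ and, for $\omega=e^{2\pi\mathrm ij/n}$
with $0<j<n$,
\[
\ell(\omega)=\frac{n\omega}{1-\omega}
=\frac n{2\sin(j\pi/n)}\cdot\mathrm i\,e^{\pi\mathrm ij/n}.
\]
Put $Q(\omega):=\ell(\omega)/|\ell(\omega)|$. Fourier inversion and the identity
$\sum_{j=1}^{n-1}\sin\frac{(2k-1)j\pi}n=\cot\frac{(2k-1)\pi}{2n}$ give
\begin{equation}\label{eq:cot}
Q_k=\frac1n\Big(1+\cot\frac{(2k-1)\pi}{2n}\Big),\qquad
M_k=\frac{n-1}2+\frac12\sum_{j=1}^{n-1}\frac{\cos(2jk\pi/n)}{\sin(j\pi/n)}.
\end{equation}
The smallest of $Q_1,\dots,Q_{n-1}$ is $Q_{n-1}=(1-\cot\frac{3\pi}{2n})/n$. So $Q$
is admissible exactly when $n\le6$.

Let $3\le n\le6$. Then $\ell$ is a certificate for $Q$, and $w_d=M_0$ is the number
in Theorem~\ref{thm:values}(a). Condition (i) is clear, and (iii) is
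Lemma~\ref{lem:points} with $J=\emptyset$. For (ii), note that
$\lambda_k=n/2-M_k$ for $k\ne0$, and that
$M_{k-1}-M_k=\cot\frac{(2k-1)\pi}{2n}>0$ for $1\le k\le n/2$. Hence
\[
\min_{k\ne0}\lambda_k=\lambda_1=\frac n2-w_d+\cot\frac\pi{2n}.
\]
For $n=3,4,5,6$ this equals $1.07\ldots$, $1$, $0.82\ldots$ and $0.57\ldots$. So
Theorem~\ref{thm:criterion} applies.

\begin{remark}\label{rem:three}
The points $\sigma^iP_\emptyset$ form an affine basis of $\Lambda$, because
consecutive ones differ by the vectors $n\Pi e_i$. For $d=3$, formulas
\eqref{eq:bary} and \eqref{eq:cot} give $P_\emptyset$ the barycentric coordinates
$\frac14(0,3-\sqrt2,\sqrt2,1)$. For the tetrahedron of Codenotti and Santos, an
affine lattice basis is formed by the cyclic shifts of
$\frac14(0,1,\sqrt2,3-\sqrt2)$; see \cite[Sections~1 and~4.2]{ACMS}. Reversing the
cyclic order of the vertices therefore identifies it with $\Delta_3$.
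\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:values}(b)]
Let $Q$ solve \eqref{eq:program} and let $B$ be as in \eqref{eq:B}. Applying
Lemma~\ref{lem:width} to $(1-s)Q+sB$ and letting $s\downarrow0$ gives
$\Flt(d)\ge w_d$. Suppose that $B$ were a solution. Since $B_k>0$ for $k\ne0$, its
certificate would be $\ell$, so $B$ would be the vector in \eqref{eq:cot}. That
vector is not admissible for $n\ge7$. Hence $w_d>\ip B\ell$ for every $q\in(0,1)$.
\end{proof}

\subsection{Dimensions six and seven}

For $n=7,8$ take $t=\ell+n\xi e_{n-1}$, where $\xi$ ranges over the interval in
Table~\ref{tab:values}. Thus $t(1)=n(\frac{n-1}2+\xi)$ and
\[
t(\omega)=n\Big(\frac\omega{1-\omega}+\frac\xi\omega\Big)\qquad(\omega\ne1).
\]
Put $Q(\omega):=t(\omega)/|t(\omega)|$ and define $M$ and $\lambda$ by
\eqref{eq:lambda}. Each $Q_k$ and each $M_k$ is an explicit sum of $n$ terms. The
table lists rounded values.

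\begin{table}[ht]
\small
\begin{tabular}{l|c|c}
 & $n=7$ & $n=8$\\ \hline
interval for $\xi$ & $[0.061,\,0.062]$ & $[0.105,\,0.106]$\\
$Q_{n-1}$ at its ends & $-0.00044,\ 0.00014$ & $-0.00026,\ 0.00032$\\ \hline
$\xi$ in the rows below & $0.062$ & $0.105$\\
$\min_\omega|t(\omega)|/n$ & $0.563$ & $0.589$\\
$Q_1,Q_2,Q_3$ & $0.750,\ 0.358,\ 0.198$ & $0.720,\ 0.374,\ 0.190$\\
$Q_4,\dots,Q_{n-2}$ & $0.133,\ 0.059$ & $0.135,\ 0.090,\ 0.019$\\
$\lambda_1,\dots,\lambda_{\lfloor n/2\rfloor}$ & $0.58,\ 1.33,\ 1.89$
 & $0.54,\ 1.06,\ 1.88,\ 2.11$\\
$M_0$ & $7.6017$ & $9.0837$
\end{tabular}\\[2mm]
\caption{Data for dimensions six and seven}\label{tab:values}
\end{table}

Both intervals have length $0.001$, and $|t(\omega)|\ge n/2$ on them. Hence each
$Q_k$ varies by at most $0.002$ and each $\lambda_k$ by at most $0.012$. So
$Q_1,\dots,Q_{n-2}$ and $\lambda_1,\dots,\lambda_{n-1}$ are positive throughout. By
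the change of sign there is a $\xi$ with $Q_{n-1}=0$. For this $\xi$ the vector $Q$
is admissible, $t$ is a certificate, and (i) and (ii) hold.

For $J=\emptyset$ and for $J=\{n-1\}$, the second sum in \eqref{eq:bary} is empty
and the first contains $Q_1$ or $Q_2$. Since
$-\Pi t=(1-\xi)P_\emptyset+\xi P_{\{n-1\}}$, condition (iii) holds too. Finally,
$M_0$ is a convex function of $\xi$ with derivative $nQ_{n-1}$, so it varies by less
than $10^{-5}$. This completes the proofs of Theorem~\ref{thm:main} for $d\le7$ and
of Theorem~\ref{thm:values}(a).

\section{Maximizers in large dimension}\label{sec:high}

Let $n$ be large, let $Q$ be any solution of \eqref{eq:program}, and let
$t=\ell+\nu$ be a certificate for it. We have no formula for $Q$ or $t$. We first
show that $Q$ is very close to the vector $B$ of \eqref{eq:B}, for a suitable $q$.
This gives enough information on $t$ to prove (i), and (ii) for $k$ near $n/2$.
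Condition (i) then yields finer estimates for $Q$, from which the rest follows.

The parameter $q$ will satisfy $1\le(1-q)\sqrt n\le2$. We put
\[
h:=\frac n2,\quad\eps:=1-q,\quad\theta:=-\log q,\quad
\alpha:=\frac2{\eps^2\theta},\quad y_k:=\theta(k-h)\ \ (k\in\Z).
\]
Thus $\theta\sim\eps$, $\alpha\theta^2\to\infty$ and $e^{y_k}=q^{h-k}$. Asymptotic
notation refers to $n\to\infty$ and is uniform in all indices. We write $O^*(Y)$ for
a quantity of absolute value at most $n^CY$, with $C$ an absolute constant. Note
that $O^*(q^{sn})=o(1)$ for every fixed $s>0$.

We use the operator
\[
(\mathcal Df)_k:=f_{k-1}-2qf_k+q^2f_{k+1}.
\]
On $\R^n$ it multiplies $f(\omega)$ by
$\omega(1-q\bar\omega)^2=B(\omega)|1-q\omega|^2$, and its inverse is
$(\mathcal D^{-1}f)_k=\sum_{j\ge1}jq^{j-1}f_{k+j}$. The affine function
\[
g(k):=\sum_{j\ge1}jq^{j-1}(n-k-j)=\frac{n-k}{\eps^2}-\frac{1+q}{\eps^3}
\qquad(k\in\Z)
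\]
satisfies $(\mathcal Dg)(k)=n-k$ and $g(k)-g(n-k)=-\alpha y_k$. We also record that,
for symmetric $f\in\R^n$ with $f(1)=0$ and for every $j$,
\begin{equation}\label{eq:spectral}
-f(\omega)=\frac12\sum_{k\ne0}f_k|1-\omega^k|^2,\qquad
|1-\omega^{j-1}|^2+|1-\omega^j|^2\ge\frac12|1-\omega|^2.
\end{equation}

\subsection{An approximate certificate}

\begin{lemma}\label{lem:compare}
One can choose $q$ so that $2/\eps^2=n+o(1)$ and
\[
\|Q-B\|=O^*(q^{n/4}),\qquad
\sum_{k=1}^{n-1}q^k\nu_k\le\frac{q^{h+1}}{2\eps^2},\qquad
w_d\le\ip B\ell+O(q^h/\eps).
\]
\end{lemma}

\begin{proof}
Consider the functions
\[
\psi(y):=\max(y,0)+\tfrac14(3+|y|)e^{-|y|},\qquad\chi(y):=e^{-y}\psi(y).
\]
They are of class $C^2$, with $\psi(y)-\psi(-y)=y$ and
$\psi''(y)=\frac14(1+|y|)e^{-|y|}$. For $y\le0$ we have $\chi(y)=(3-y)/4$, and for
$y\ge0$ we have $\chi''(y)=e^{-2y}(2+y-(2-y)e^y)\ge0$. As $\chi(y)\to0$ for
$y\to\infty$, the function $\chi$ is convex with $-\frac14\le\chi'\le0$.

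Put $\Phi^*_k:=g(k)+\alpha\psi(y_k)$ for $0\le k\le n$. Then
$\Phi^*_k=\Phi^*_{n-k}$, so $\Phi^*$ is a symmetric element of $\R^n$. Let
$t^*=\ell+\nu^*:=\mathcal D\Phi^*$. Uniformly for $1\le\eps\sqrt n\le2$,
\[
t^*_0=(1+q^2)\Phi^*_1-2q\Phi^*_0=n-2/\eps^2+O^*(q^h).
\]
This changes sign on that range. We fix $q$ so that $t^*_0=0$, which gives
$2/\eps^2=n+o(1)$. For $0<k<n$,
\[
\nu^*_k=\alpha q^{h+1-k}\big(\chi(y_{k-1})-2\chi(y_k)+\chi(y_{k+1})\big)\ge0,
\]
and telescoping gives
\begin{equation}\label{eq:nustar}
\sum_{k=1}^{n-1}q^k\nu^*_k\le\frac{\alpha\theta q^{h+1}}4=\frac{q^{h+1}}{2\eps^2}.
\end{equation}

We have $t^*(\omega)=B(\omega)M^*(\omega)$, where
$M^*(\omega):=|1-q\omega|^2\Phi^*(\omega)$ is real. The second differences
$f_k:=\Phi^*_{k-1}-2\Phi^*_k+\Phi^*_{k+1}$ satisfy
$f(\omega)=-|1-\omega|^2\Phi^*(\omega)$. They are positive for $k\ne0$, and
$f_k\sim\alpha\theta^2/4\ge1$ for $|k-h|\le2$. So \eqref{eq:spectral} gives
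$\Phi^*(\omega)\ge\frac14$ for $\omega\ne1$. Since also $M^*(1)=t^*(1)\ge1$, we have
$M^*(\omega)\ge\eps^2/4$ for all $\omega$.

Now $\re\big(Q(\omega)\overline{B(\omega)}\big)\le1-\frac12|Q(\omega)-B(\omega)|^2$.
By Lemma~\ref{lem:dual} and Parseval's identity,
\[
\ip B{\ell+\nu}\le w_d\le\ip Q{t^*}\le\ip B{\ell+\nu^*}-\frac{\eps^2}8\|Q-B\|^2.
\]
For $0<k<n$ the quotient $B_k/q^k$ is independent of $k$ and asymptotic to $2\eps$.
So all three assertions follow from \eqref{eq:nustar}.
\end{proof}

We keep this value of $q$ from now on.

\begin{proof}[Proof of Theorem~\ref{thm:values}(c)]
The maximum of $(2-x)(n-1/x)$ over $x>0$ is $(\sqrt{2n}-1)^2$, attained at
$x=\sqrt{2/n}$. So \eqref{eq:Bwidth}, used with the parameter $1-\sqrt{2/n}$, shows
that $w_d\ge(\sqrt{2n}-1)^2$. Used with our $q$, it gives
$\ip B\ell\le(\sqrt{2n}-1)^2+O(nq^n)$. It remains to apply Lemma~\ref{lem:compare}
and to note that $q^h\le e^{-\eps n/2}=O(e^{-\sqrt{n/2}})$.
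\end{proof}

\subsection{The shape of the certificate and condition (i)}

For all integers $k\ge1$ put
\[
r_k:=t_k-(n-k),
\]
where only the index of $t$ is read modulo $n$. Then $r_k=\nu_k$ for $k<n$, and
$r_k\ge0$ for all $k\ge1$ because $t\ge0$. Note also that
$t_k\le M_0=w_d\le n(1-Q_0)\le2n$.

\begin{lemma}\label{lem:shape}
For $1\le k\le h$ we have
\begin{align}
\lambda_k&\ge q^{h-k}-O^*(q^{n/4}),\label{eq:lambdalow}\\
\nu_{n-k}-\nu_k&=n-2k+O(\sqrt n).\label{eq:nuodd}
\end{align}
For $k\le n/4$ the error term in \eqref{eq:nuodd} is negative.
\end{lemma}

\begin{proof}
Let $\Phi:=\mathcal D^{-1}t$. Lemma~\ref{lem:compare} gives
$t(\omega)=B(\omega)M(\omega)+O^*(q^{n/4})$. Hence
$\Phi(\omega)=M(\omega)/|1-q\omega|^2+O^*(q^{n/4})$, and the main term is real.
Moreover $\lambda(\omega)=M(\omega)(\re B(\omega)-1)+O^*(q^{n/4})$, where
\[
1-\re B(\omega)=\frac{(1+q)^2|1-\omega|^2}{2|1-q\omega|^2}.
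\]
It follows that
\begin{align}
\Phi_k&=\Phi_{-k}+O^*(q^{n/4}),\label{eq:Phisym}\\
\lambda_k&=\tfrac12(1+q)^2(\Phi_{k-1}-2\Phi_k+\Phi_{k+1})+O^*(q^{n/4}).
\label{eq:Philambda}
\end{align}
The role of $\chi$ is now played by
\[
u(y):=\frac{\eps^2}{2q^{h+1}}\sum_{k\ge1}q^kr_k\max(y_k-y,0)\qquad(y\in\R).
\]
Indeed, the formula for $\mathcal D^{-1}$ gives
\begin{equation}\label{eq:Phiu}
\Phi_k=g(k)+\alpha e^{y_k}u(y_k)\qquad(0\le k\le n).
\end{equation}
The function $u$ is non-negative, convex and non-increasing. Its slopes are at
least $-\frac14-o(1)$, by Lemma~\ref{lem:compare} and because
$\sum_{k\ge n}q^kr_k=O^*(q^n)$. By \eqref{eq:Phisym} and \eqref{eq:Phiu},
\begin{equation}\label{eq:functional}
e^yu(y)-e^{-y}u(-y)=y+O^*(q^{n/4})\qquad\text{for }y\in\{y_0,\dots,y_n\}.
\end{equation}

We claim that $u(0)=O(1)$ and $u(0)\ge\frac23$. First apply \eqref{eq:functional} to
the $y=y_k$ closest to $3$. Since $|u(\pm y)-u(0)|\le1$, we get $u(0)=O(1)$ and
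\[
u(3)\le3e^{-3}+e^{-6}(u(0)+1)+o(1)\le0.152+0.003\,u(0)+o(1).
\]
Next let $y\in\{\theta/2,\theta\}$ be the least positive $y_k$, and put
$s:=(u(0)-u(3))/3$. By convexity $u(y)\le u(0)-sy$ and $u(-y)\ge u(0)+sy$. Dividing
\eqref{eq:functional} by $y$ gives $1\le2u(0)-2s+o(1)$, that is,
\[
\tfrac32\le2u(0)+u(3)+o(1)\le2.003\,u(0)+0.152+o(1).
\]
So $u(0)\ge0.672-o(1)$, which proves the claim.

Let $1\le k\le h$ and $y:=y_k\le0$. From $u(y-\theta)\ge2u(y)-u(y+\theta)$ and
$u(y)\ge\frac23$ we obtain
\begin{align*}
&e^{-\theta}u(y-\theta)-2u(y)+e^\theta u(y+\theta)\\
&\qquad\ge(e^\theta+e^{-\theta}-2)\,u(y)
-(e^\theta-e^{-\theta})\big(u(y)-u(y+\theta)\big)
\ge\theta^2\big(\tfrac23-\tfrac12-o(1)\big).
\end{align*}
By \eqref{eq:Phiu}, the second difference in \eqref{eq:Philambda} is
$\alpha q^{h-k}$ times the left-hand side. As $\alpha\theta^2\to\infty$, this proves
\eqref{eq:lambdalow}.

Finally, $t=\mathcal D\Phi$ and \eqref{eq:Phisym} give
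\[
\nu_{n-k}-\nu_k-(n-2k)=t_{-k}-t_k=(1-q^2)(\Phi_{k+1}-\Phi_{k-1})+o(1).
\]
Since $u(0)$ and the slopes of $u$ are bounded, \eqref{eq:Phiu} shows that
\[
\Phi_{k+1}-\Phi_{k-1}=\eps^{-2}\Big(-2+O\big((1+|y_k|)e^{-|y_k|}\big)\Big).
\]
This implies \eqref{eq:nuodd} and the last assertion.
\end{proof}

We can now verify (i). The entries $Q_1$ and $Q_2$ are positive by
Lemma~\ref{lem:compare}, and clearly $t(1)>0$. The vector $\lambda$ is symmetric
with $\lambda(1)=0$. By \eqref{eq:lambdalow}, $\lambda_k\ge-O^*(q^{n/4})$ for all
$k\ne0$, and $\lambda_k\ge\frac12$ for $|k-h|\le2$. For $\omega\ne1$ we have
$|1-\omega|\ge4/n$, so \eqref{eq:spectral} yields
\[
|t(\omega)|-\re t(\omega)=-\lambda(\omega)\ge\tfrac18|1-\omega|^2-O^*(q^{n/4})>0.
\]
Hence $t(\omega)\ne0$. In particular $|Q(\omega)|=1$ for all $\omega$.

\subsection{The entries of the solution}

By \eqref{eq:nuodd} there is an integer $N$ with $h<N=h+O(\sqrt n)$ such that
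\begin{equation}\label{eq:N}
\nu_j>0,\quad\text{and hence}\quad Q_j=0,\qquad\text{for }N<j<n.
\end{equation}
Put $m:=n-N$. Since $N-m=O(1/\eps)$, the powers $q^k$ with $m-1\le k\le N$ are all
within a constant factor of $q^h$.

\begin{lemma}\label{lem:entries}
We have $Q_k=(2+o(1))\,\eps q^k$ for $1\le k<m$, and $Q_k=O(\eps q^k)$ for
$m\le k\le N$. In particular, $\nu_k=0$ for $0\le k<m$.
\end{lemma}

\begin{proof}
The polynomial $Q(z)$ has degree at most $N$. It satisfies $Q(0)<0<Q(1)$, and its
derivative on $[0,1]$ is at least $Q_1\ge\eps$. The formulas for the $B_k$ give
$\sum_{k=0}^{n-1}B_kq^k=O(q^n)$, so $Q(q)=O^*(q^{n/4})$. Hence $Q(z)$ has a root
$\rho=q+O^*(q^{n/4})$ in $(0,1)$. Note that $1-\rho\sim\eps$ and that
$\rho^k\sim q^k$ for $0\le k\le n$.

Define polynomials of degree at most $N$, and so vectors in $\R^n$, by
\[
A(z):=\frac{Q(z)}{z-\rho},\qquad 1+E(z):=(1-\rho z)A(z).
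\]
Then $A_k=\sum_{k<j\le N}Q_j\rho^{j-k-1}\ge0$, and for $1\le k\le N$
\begin{equation}\label{eq:AE}
E_k=A_k-\rho A_{k-1},\qquad Q_k=A_{k-1}-\rho A_k=(1-\rho^2)A_{k-1}-\rho E_k.
\end{equation}
The number $1+E(\omega)=Q(\omega)(1-\rho\omega)/(\omega-\rho)$ has modulus one, and it
equals $1+O^*(q^{n/4})$ by Lemma~\ref{lem:compare}. Thus $\|E\|^2=O^*(q^h)$ and
$2\re E(\omega)=-|E(\omega)|^2$. The latter implies
\begin{equation}\label{eq:antisym}
|E_k+E_{-k}|\le\|E\|^2\qquad\text{for all }k.
\end{equation}
For $0<k<m$ we have $E_{-k}=0$, because $n-k>N$. So $|E_k|\le\|E\|^2$ for $0\le k<m$,
and
\begin{equation}\label{eq:A}
A_k=\rho^k+\sum_{j=0}^k\rho^{k-j}E_j=\rho^k+O(n\|E\|^2)\qquad(0\le k<m).
\end{equation}
Since $Q_k\ge0$, we have $A_k\le A_{k-1}/\rho$ for $1\le k\le N$, and therefore
\begin{equation}\label{eq:Amid}
0\le A_k=O(A_{m-1})\qquad(m-1\le k\le N).
\end{equation}
By \eqref{eq:A}, $A_{m-1}=O^*(q^h)$. So \eqref{eq:AE} and \eqref{eq:Amid} give
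$E_k=O^*(q^h)$ also for $m\le k\le N$. This improves our bound to
$\|E\|^2=O^*(q^n)$.

With the improved bound, \eqref{eq:AE} and \eqref{eq:A} give
$Q_k=(1-\rho^2)\rho^{k-1}+O^*(q^n)$ for $1\le k<m$, which is the first assertion.
They also give $A_{m-1}=O(q^h)$. If $m\le k\le N$, then $n-k$ is in the same range,
and \eqref{eq:AE}, \eqref{eq:antisym} and \eqref{eq:Amid} yield
\[
0\le Q_k\le Q_k+Q_{n-k}=(1-\rho^2)(A_{k-1}+A_{n-k-1})+O^*(q^n)=O(\eps q^h).\qedhere
\]
\end{proof}

\subsection{The multipliers (ii)}

By symmetry it is enough to consider $1\le k\le h$. For $0.3n\le k\le h$ we have
$\lambda_k\ge q^{n/5}-O^*(q^{n/4})>0$ by \eqref{eq:lambdalow}. So let $1\le k<0.3n$.

Write $(1-Q(z))^2=\sum_{j=0}^{2N}\kappa_jz^j$, without reducing exponents modulo $n$.
Since $|Q(\omega)|=1$,
\[
2\lambda(\omega)=M(\omega)\big(Q(\omega)+Q(\bar\omega)-2\big)
=t(\omega)\big(1-Q(\bar\omega)\big)^2.
\]
The double root at $z=1$ gives $\sum_j\kappa_j=\sum_jj\kappa_j=0$. Hence
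\begin{equation}\label{eq:kappa}
2\lambda_k=\sum_{j=0}^{2N}\kappa_jt_{k+j}=\sum_{j=0}^{2N}\kappa_jr_{k+j}.
\end{equation}
All $r_{k+j}$ are non-negative. By Lemma~\ref{lem:entries} they vanish for
$j<m-k$, in particular for $j<n/6$. For $j>N$ we have $\kappa_j\ge0$, since only
products of $Q_1,\dots,Q_N$ contribute to it. For $n/6\le j\le N$ there are at least
$n/7$ indices $i$ with $0<i<m$ and $0<j-i<m$. So Lemma~\ref{lem:entries} gives
\[
\kappa_j=\sum_{0<i<j}Q_iQ_{j-i}-2(1-Q_0)Q_j\ge\frac n7\,\eps^2q^j-O(\eps q^j)>0,
\]
because $n\eps\to\infty$. Thus every term of the last sum in \eqref{eq:kappa} is
non-negative. The term with $j=N$ is positive by \eqref{eq:N}, as $N<k+N<n$. This
proves (ii).

\subsection{The contact condition (iii)}

Let $Z:=\{j:\nu_j>0\}\subset\{m,\dots,n-1\}$. We first show that
\begin{equation}\label{eq:box}
\nu_j\le n\quad\text{for all }j,\qquad\nu_{N+1}+\nu_{N+2}\le n.
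\end{equation}
For $k\le h$, Lemma~\ref{lem:compare} gives $\nu_k\le1/(2\eps^2)=n/4+o(1)$. By
\eqref{eq:nuodd} it follows that $\nu_{n-k}\le3n/4+O(\sqrt n)$ for $n/4\le k\le h$.
For $1\le k\le n/4$ we have $\nu_k=0$, so $\nu_{n-k}<n$ by the last assertion of
Lemma~\ref{lem:shape}. Finally, \eqref{eq:nuodd} with $k=m-1$ and $k=m-2$ shows that
$\nu_{N+1}$ and $\nu_{N+2}$ are $O(\sqrt n)$.

By \eqref{eq:box}, $\nu/n$ lies in $\{x\in[0,1]^Z:x_{N+1}+x_{N+2}\le1\}$, which is the
product of a triangle and a cube. Hence $-\Pi t$ is a convex combination of points
$P_J$ with $J\subset Z$ and $\{N+1,N+2\}\not\subset J$. Fix such a $J$ and an
$a\in\{1,\dots,n-1\}\setminus J$. By Lemma~\ref{lem:points}, it remains to show that
\eqref{eq:bary} is positive.

The first sum in \eqref{eq:bary} has a term $Q_{j-a}$ with $0<j-a<m$, which is
positive by Lemma~\ref{lem:entries}. Indeed, take $j=a+1$ if $a<m-1$, take
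$j\in\{N+1,N+2\}\setminus J$ if $m-1\le a\le N$, and take $j=n$ if $a>N$.

In the second sum the indices satisfy $m+(n-a)\le n+j-a<n$. If $n-a>N-m$, this sum
vanishes by \eqref{eq:N}. Otherwise $n-a=O(\sqrt n)$. Then, by
Lemma~\ref{lem:entries}, the second sum is $O(q^h)$, while the first contains the
term $Q_{n-a}$, which is of order $\eps$. In both cases \eqref{eq:bary} is positive.

Thus (i), (ii) and (iii) hold for all large $n$, and Theorem~\ref{thm:criterion}
completes the proof of Theorem~\ref{thm:main}.\qed

\medskip

We expect (i)--(iii) to hold also in the finitely many remaining dimensions, but the
estimates of this section are too coarse to show it. In each fixed dimension this
is a question about one convex program in $d$ variables and its dual. A harder
question is whether $\Delta_d$ is a global maximizer, that is, whether
$\Flt(d)=w_d$. This is true for $d=2$ and $d=3$ by \cite{Hurkens,Liu}. In large
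dimension it would give $\Flt(d)=(\sqrt{2d+2}-1)^2+o(1)$.

\end{document}
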